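\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Oma}{$(\Omega)$}
\newcommand{\DN}{$\mathrm{(DN)}$}
\newcommand{\qn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\title[Rolle's theorem and extension operators]{Rolle's theorem and extension operators for smooth functions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A57, 46E25, 46A63}
\keywords{extension operator, ideals of smooth functions, dominating norm}

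\begin{document}

\begin{abstract}
Frerick, Jord\'a, and Wengenroth obtained extension operators $C^\infty(K)\to C^\infty(\R)$ by showing that closed ideals of $C^\infty(\R)$ have property \Oma{} and that a local Markov inequality gives the quotient a dominating norm. We derive both results from one consequence of Rolle's theorem. The first needs no description of the closed ideals, and the second needs the Markov inequality only for the leading coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\R$ be compact and let $\II_K$ be the ideal of smooth functions vanishing on $K$. The restrictions of smooth functions to $K$ form the Fr\'echet space
\[
C^\infty(K)=C^\infty(\R)/\II_K ,
\]
and $K$ is said to have the {\it smooth extension property} if the quotient map has a continuous linear right inverse. Fefferman and Ricci \cite{FeRi} constructed such an operator when $K$ consists of $0$ and a sequence converging to it at a polynomial rate. Vogt \cite{Vo} treated a wider class of sequences, and Frerick, Jord\'a, and Wengenroth \cite{FJW} found a criterion for general compact subsets of the line.

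Like Tidten's work \cite{Ti} on Whitney jets, their approach rests on the splitting theorem of Vogt and Wagner \cite[Theorem 30.1]{MV}: {\it a short exact sequence $0\to X\to Y\to Z\to0$ of nuclear Fr\'echet spaces splits if $X$ satisfies \Oma{} and $Z$ satisfies \DN.} The two conditions are recalled below. For a closed ideal $\II$, all spaces in the sequence
\[
0\to\II\to C^\infty(\R)\to C^\infty(\R)/\II\to0
\]
are nuclear Fr\'echet spaces, and the main result of \cite{FJW} supplies both hypotheses. The ideal always satisfies \Oma{} \cite[Theorem 2.1]{FJW}, and the quotient satisfies \DN{} if the zero set is compact and a local Markov inequality holds wherever many zeroes cluster \cite[Theorem 3.1]{FJW}. A geometric criterion for the smooth extension property is deduced from this \cite[Theorem 3.2]{FJW}.

We give simpler proofs of these three statements in their full generality. From \cite{FJW} we keep the idea of gluing local interpolation polynomials by a partition of unity, and of sorting the intervals by their number of zeroes. Two observations remove most of the remaining work.

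The first is that, for \Oma, one should interpolate a function $f$ at its own zeroes instead of those of the ideal. The resulting approximation is a smooth multiple of $f$ and hence belongs to every ideal containing $f$. Whitney's spectral theorem \cite{Wh}, which is the starting point in \cite{FJW}, is no longer needed.

The second is that Rolle's classical bound for the interpolation error holds wherever the nodes lie. Near a cluster we may therefore interpolate at points of $K$, and all that has to be checked is a lower bound for the denominators in Lagrange's formula. The geometric criterion contains such a bound as a special case, and the Markov inequality gives one at Fekete points. No divided differences or Taylor polynomials occur, and the geometric criterion no longer passes through a Markov inequality. Fekete points were brought into extension problems by Paw{\l}ucki and Ple\'sniak \cite{PP}; for local interpolation on Cantor-type sets see \cite{GU}.

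Section 2 deals with \Oma{} and section 3 with \DN. Both are self-contained, and the splitting theorem only serves, as in \cite{FJW}, to pass from these properties to the operator. In section 4 we add a short proof of the geometric necessary condition \cite[Theorem 4.1]{FJW}.

\section{Ideals in $C^\infty(\R)$}

For $A\subseteq\R$ we write
\[
\|f\|_{n,A}=\sup\{|f^{(j)}(t)|: t\in A,\ 0\le j\le n\},
\]
so that the seminorms $\|f\|_n=\|f\|_{n,[-n,n]}$ define the topology of $C^\infty(\R)$. A closed subspace $X$ satisfies \Oma{} if
\begin{gather*}
\forall\,n\ \ \exists\,m\ge n\ \ \forall\,k\ge m\ \ \exists\,s,c>0\ \ \forall\,\eps>0,\ f\in X\text{ with }\|f\|_m\le1\\
\exists\,g\in X:\quad \|f-g\|_n\le\eps\ \text{ and }\ \|g\|_k\le c\eps^{-s},
\end{gather*}
see \cite[Lemma 29.13]{MV}.

Zeroes and interpolation nodes are always counted with multiplicity, and $\ord_af\in\N_0\cup\{\infty\}$ is the order to which $f$ vanishes at $a$. If $q=\ord_af$ is finite and $\ord_ah\ge q$, then $h/f$ extends smoothly across $a$, as one sees by cancelling $(t-a)^q$.

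The following standard estimates are all we need about interpolation.

\begin{lemma}\label{rolle}
Let $I$ be a compact interval of length $d\le1$, and let $p$ be the polynomial of degree at most $n$ which interpolates $f\in C^\infty(\R)$ at $n+1$ nodes in $I$. Then, for $0\le j\le n$ and all $k$,
\[
\sup_I|(f-p)^{(j)}|\le d^{\,n+1-j}\|f\|_{n+1,I}
\quad\text{and}\quad
\|p\|_{k,I}\le(n+1)\|f\|_{n,I}.
\]
\end{lemma}

\begin{proof}
Considering $\operatorname{Re}(\lambda f)$ for $|\lambda|=1$, we may suppose that $f$ is real. For each $j\le n$, Rolle's theorem gives $\xi_j\in I$ with $p^{(j)}(\xi_j)=f^{(j)}(\xi_j)$. Now apply the mean value inequality
\[
\sup_I|h^{(j)}|\le|h^{(j)}(\xi_j)|+d\sup_I|h^{(j+1)}|,\qquad j=n,n-1,\ldots,0,
\]
to $h=f-p$ and to $h=p$, using $p^{(n+1)}=0$.
\end{proof}

We fix a smooth function $\varphi$ with support in $(-1,1)$ whose integer translates add up to $1$. For $0<\delta\le1/2$, the functions $\ro_\ell(t)=\varphi(t/\delta-\ell)$, $\ell\in\Z$, form a partition of unity, and $\ro_\ell$ is supported in the interior of $I_\ell=[(\ell-1)\delta,(\ell+1)\delta]$. No point lies in more than two supports, so for smooth functions $h_\ell$ Leibniz' rule gives
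\begin{equation}\label{glue}
\Big\|\sum_\ell\ro_\ell h_\ell\Big\|_{k,\R}\le c_k\,\sup_\ell\,\max_{j\le k}\,\delta^{j-k}\sup_{I_\ell}|h_\ell^{(j)}| .
\end{equation}

\begin{theo}\label{Omega}
For $f\in C^\infty(\R)$ with $\|f\|_{n+1}\le1$ and $0<\delta\le1/2$ there is $g\in f\cdot C^\infty(\R)$ with
\[
\|f-g\|_n\le C_n\delta\quad\text{and}\quad\|g\|_k\le C_{n,k}\,\delta^{-k}\ \text{ for all }k,
\]
where the constants depend only on their indices. In particular, \Oma{} holds for all closed ideals of $C^\infty(\R)$.
\end{theo}

\begin{proof}
Let $L$ be the finite set of those $\ell$ for which $I_\ell$ meets $[-n,n]$. These intervals lie in $[-n-1,n+1]$. In each of them choose $n+1$ nodes, {\it using as many zeroes of $f$ as possible}. Let $p_\ell$ interpolate $f$ at these nodes and put
\[
g=\sum_{\ell\in L}\ro_\ell\,p_\ell .
\]
If $f$ has more than $n$ zeroes in $I_\ell$ then $p_\ell=0$. Otherwise $p_\ell$ shares all these zeroes, with their multiplicities, so that $p_\ell/f$ is smooth on $I_\ell$. Thus $g$ is a smooth multiple of $f$.

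Near $[-n,n]$ we have $f-g=\sum_{\ell\in L}\ro_\ell(f-p_\ell)$. Hence \eqref{glue} and lemma \ref{rolle} yield
\[
\|f-g\|_n\le c_n\max_{j\le n}\delta^{j-n}(2\delta)^{n+1-j}\le2^{n+1}c_n\delta
\quad\text{and}\quad
\|g\|_k\le(n+1)c_k\delta^{-k}.
\]
We obtain \Oma{} with $m=n+1$ and $s=k$ by taking $\delta=\eps/\max\{C_n,2\}$ if $\eps<1$, and $g=0$ if $\eps\ge1$.
\end{proof}

\section{Sufficient conditions for (DN)}

A Fr\'echet space with an increasing fundamental sequence of seminorms satisfies \DN{} if one of them, say $\|\cdot\|_n$, is a {\it dominating norm}, that is,
\[
\forall\,m>n\ \ \exists\,k\ge m,\ c>0\ \ \forall\,x:\quad\|x\|_m^2\le c\|x\|_n\|x\|_k .
\]
As is well known, it suffices to find $\sigma>0$ such that for each $m>n$ there are $k\ge m$ and $c,\eta_0>0$ with
\begin{equation}\label{dn}
\|x\|_m\le c\,(\eta^{-\sigma}\|x\|_n+\eta\|x\|_k)\quad\text{for all $x$ and }0<\eta<\eta_0 .
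\end{equation}
To see this, let $\eta\to0$ to find that $\|\cdot\|_n$ is a norm. With a larger $c$, all $\eta\le1$ are allowed. For $\|x\|_n=1$, the choice $\eta=\|x\|_k^{-1/(1+\sigma)}$ gives $\|x\|_m\le2c\|x\|_k^{\sigma/(1+\sigma)}$. The exponent does not depend on $m$, so finitely many iterations bring it below $1/2$.

\medskip

Let $\II$ be a closed ideal of $C^\infty(\R)$. We regard $a\in\R$ as a zero of $\II$ of multiplicity $\mu(a)=\min\{\ord_aw:w\in\II\}$, and we assume throughout this section that $K=\{a:\mu(a)>0\}$ is compact. For smooth $h$ we have
\begin{equation}\label{member}
h\in\II\quad\text{if}\quad\mu(a)<\infty\ \text{ and }\ \ord_ah\ge\mu(a)\ \text{ for all }a\in\supp h .
\end{equation}
Indeed, near each point $h$ is a smooth multiple of an element of $\II$, so a partition of unity writes $h$ as a locally finite sum of elements of $\II$.

In particular, multiplication by a cut-off function equal to $1$ near $K$ does not change classes modulo $\II$. The topology of $C^\infty(\R)/\II$ is therefore given by\footnote{These are the norms of \cite[section 1]{FJW}. In section 3 of that paper the supremum is taken over $K\cup[-m,m]$, which gives equivalent quotient norms if $K\subseteq(-m,m)$. For smaller $m$ it must be understood to include a neighbourhood of $K$, since the proof given there uses derivatives between the points of $K$.}
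\[
\qn f_m=\inf\{\|F\|_{m,\R}:F\in f\}.
\]
Given $n\in\N_0$ and $r\ge1$, we call a pair $(x,\eps)\in K\times(0,1)$ {\it crowded} if $(x-\eps^r,x+\eps^r)$ contains more than $n+1$ zeroes of $\II$.

\begin{theo}\label{main}
Let $n\in\N_0$ and $r,\gamma\ge1$. Suppose that for each $k\in\N$ there are $b,\eps_k>0$ such that, for every crowded pair $(x,\eps)$ with $\eps<\eps_k$, one finds $y_0,\ldots,y_k\in K\cap[x-2\eps,x+2\eps]$ with
\begin{equation}\label{nodes}
\prod_{i\neq\nu}|y_\nu-y_i|\ge b\,\eps^{\gamma k}\qquad\text{for }0\le\nu\le k .
\end{equation}
Then $\qn\cdot_n$ is a dominating norm on $C^\infty(\R)/\II$, and the quotient map has a continuous linear right inverse.
\end{theo}

\begin{proof}
Enlarging $r$ weakens the hypothesis, so let $r$ be an integer. Given $m>n$, put $k=(r+2)m$. For $0<\eps<\min\{\eps_k,1/4\}$ we use the partition of unity from section 2 with $\delta=\eps^r/3$. Let $G$ be any representative of $f\in C^\infty(\R)/\II$. The constants $c$ below do not depend on $f$, $G$, $\eps$, or $\ell$.

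If $I_\ell$ contains at most $n+1$ zeroes of $\II$, let $g_\ell$ interpolate $G$ at these zeroes, with $g_\ell=0$ if there are none. This polynomial is the same for all representatives of $f$, so lemma \ref{rolle} gives
\[
\|g_\ell\|_{m,I_\ell}\le(n+1)\qn f_n .
\]

For any other $\ell$, put $g_\ell=G$ and pick $x\in K\cap I_\ell$. The pair $(x,\eps)$ is crowded, and $I_\ell\subseteq J=[x-2\eps,x+2\eps]$. We interpolate $G$ at the points from \eqref{nodes} by
\[
p(t)=\sum_{\nu=0}^kG(y_\nu)\prod_{i\neq\nu}\frac{t-y_i}{y_\nu-y_i}.
\]
Here $|G(y_\nu)|\le\qn f_n$ because $y_\nu\in K$, and $|t-y_i|\le1$ on $J$. Estimating $p$ by \eqref{nodes} and $G-p$ by lemma \ref{rolle} we get
\[
\|g_\ell\|_{m,I_\ell}\le\|p\|_{m,J}+\|G-p\|_{m,J}\le c\,\big(\eps^{-\gamma k}\qn f_n+\eps^{k-m}\|G\|_{k+1,\R}\big).
\]

The function $F=\sum_\ell\ro_\ell g_\ell$ represents $f$, since $G-F=\sum_\ell\ro_\ell(G-g_\ell)$ belongs to $\II$ by \eqref{member}. According to \eqref{glue}, gluing costs a factor $c\eps^{-rm}$ in the $m$-th norm. With $\sigma=r+\gamma(r+2)$ we thus have
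\[
\qn f_m\le\|F\|_{m,\R}\le c\,\big(\eps^{-\sigma m}\qn f_n+\eps^m\|G\|_{k+1,\R}\big).
\]
Taking the infimum over $G$ gives \eqref{dn} with $\eta=\eps^m$ and $k+1$ in place of $k$. The right inverse now comes from theorem \ref{Omega} and the splitting theorem.
\end{proof}

Both criteria of \cite{FJW} follow by putting $m=k$ in their hypotheses. We begin with the Markov inequality.\footnote{The statement in \cite{FJW} has $y\in K\cap(-\eps,\eps)$. Its proof shows that $K\cap(x-\eps,x+\eps)$ is meant.}

\begin{corollary}[{\cite[Theorem 3.1]{FJW}}]\label{markov}
Let $n\in\N_0$ and $r,\gamma\ge1$. Suppose that for all $m,k\in\N$ there are $c,\eps_k>0$ such that, for every crowded pair $(x,\eps)$ with $\eps<\eps_k$, some $y\in K\cap(x-\eps,x+\eps)$ satisfies
\[
|P^{(j)}(y)|\le c\,\eps^{-\gamma m}\sup_{K\cap(y-\eps,y+\eps)}|P|
\]
whenever $j\le m$ and $P$ is a polynomial of degree at most $k$. Then the conclusions of theorem \ref{main} hold.
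\end{corollary}

\begin{proof}
Let $E=K\cap[x-2\eps,x+2\eps]$. The case $j=m=k$ shows that $\max_E|P|\ge\eps^{\gamma k}/c$ for every monic $P$ of degree $k$. In particular, $E$ has more than $k$ points. Choose Fekete points, i.e., $y_0,\ldots,y_k\in E$ maximizing $\prod_{i<\nu}|y_\nu-y_i|$. The monic polynomial $\prod_{i\neq\nu}(t-y_i)$ then attains its maximal modulus on $E$ at $y_\nu$, which gives \eqref{nodes}.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.2]{FJW}}]\label{geometric}
Let $K\subseteq\R$ be compact, $n\in\N_0$, and $r,\gamma\ge1$. Suppose that for all $m,k\in\N$ there are $c,\eps_k>0$ with the following property. If $x\in K$, $0<\eps<\eps_k$, and $K\cap(x-\eps^r,x+\eps^r)$ has more than $n+1$ points, then there are distinct $y_0,\ldots,y_k\in K\cap(x-\eps,x+\eps)$ with
\[
\frac{\big(\max_{i,\nu}|y_i-y_\nu|\big)^{k-m}}{\big(\min_{i\neq\nu}|y_i-y_\nu|\big)^{k}}\le c\,\eps^{-\gamma m}.
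\]
Then there is a continuous linear extension operator $C^\infty(K)\to C^\infty(\R)$.
\end{corollary}

\begin{proof}
Isolated points of $K$ are simple zeroes of $\II_K$, so an open interval with more than $n+1$ zeroes of $\II_K$ contains more than $n+1$ points of $K$. For $m=k$ the hypothesis reads $\min_{i\neq\nu}|y_i-y_\nu|^k\ge\eps^{\gamma k}/c$, and this implies \eqref{nodes}.
\end{proof}

In applications it is thus enough to find $k+1$ points at mutual distances at least $\eps^\gamma$. Their largest and smallest distances need not be compared. This also shortens the treatment of sequences in \cite[Proposition 3.3]{FJW}, which covers $a_\ell=1/\log(\ell+1)$ and $a_\ell=e^{-\ell^2}$.

\begin{example}
Let $(a_\ell)$ be a null sequence whose differences $a_\ell-a_{\ell+1}$ are positive and decreasing. If $a_\ell^q/a_{\ell+1}$ is bounded for each $q>1$, then $K=\{0\}\cup\{a_\ell:\ell\in\N\}$ has the smooth extension property.
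\end{example}

\begin{proof}
Take $n=0$ and $r=\gamma=2$, fix $k$, and let $(x,\eps)$ be crowded with $\eps$ small. It suffices to find $2k+1$ consecutive intervals in $[x-2\eps,x+2\eps]$ which meet $K$ and have length at least $\eps^2$, and to pick a point of $K$ from every second one.

If $x\ge\eps$, a gap of $K$ adjacent to $x$ is shorter than $\eps^2$, and hence so are all gaps in $[0,x]$. We divide $[x-\eps,x]$ into $2k+1$ equal parts.

If $x<\eps$, define $p$ by $p^{2k+1}=2$ and use the intervals $[t^p,t]$ with $t=\eps^{p^i}$, $0\le i\le2k$. They meet $K$: for fixed $q\in(1,p)$ and small $t$, the inequalities $a_{\ell+1}\le t<a_\ell$ imply $a_{\ell+1}\ge ct^q\ge t^p$.
\end{proof}

\section{A necessary condition}

The following theorem is proved in \cite{FJW} by means of Whitney's and Merrien's descriptions of $C^n(K)$ and $C^\infty(K)$. One can instead cut off a single polynomial at two different scales.

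\begin{theo}[{\cite[Theorem 4.1]{FJW}}]
Let $C^\infty(K)$ satisfy \DN. Then there are $n,s\in\N$ with the following property. If $z\in K$, $0<\eps<1/2$, and $K\cap(z-\eps^s,z+\eps^s)$ has at least $n+2$ points, then $\eps^s\le|t-z|<\eps$ for some $t\in K$.
\end{theo}

\begin{proof}
Choose $n$, $k$, and $c$ such that $\qn f_{n+1}^2\le c\qn f_n\qn f_k$ for all $f\in C^\infty(K)$. Suppose that the assertion fails for some $s\ge2$, $z$, and $\eps$, and take distinct $x_0,\ldots,x_{n+1}\in K\cap(z-\eps^s,z+\eps^s)$. Let $\chi$ be a fixed smooth function with support in $(-1,1)$ which equals $1$ on $[-1/2,1/2]$. For $2\eps^s\le\lambda\le\eps$, the functions
\[
F_\lambda(t)=\chi\Big(\frac{t-z}{\lambda}\Big)\prod_{i=0}^n(t-x_i)
\]
all have the same restriction $f$ to $K$, and $\|F_\lambda\|_{j,\R}\le c_{n,j}\lambda^{n+1-j}$ by Leibniz' rule. The two extreme values of $\lambda$ give $\qn f_n\le c\eps^s$ and $\qn f_k\le c\eps^{-k}$.

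Every representative of $f$ agrees at $n+2$ points with a real monic polynomial of degree $n+1$, so $\qn f_{n+1}\ge(n+1)!$ by Rolle's theorem. Therefore $1\le c\eps^{s-k}$ with $c$ independent of $s$, $z$, and $\eps$. Since $\eps<1/2$, this cannot happen for large $s$.
\end{proof}

\end{document}
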